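\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\eps}{\varepsilon}

\title[Galois groups of Haagerup's graphs]{Galois groups of Haagerup's graphs and of graphs with few branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma_k$ be Haagerup's series of candidates for principal graphs of subfactors. Asaeda excluded $\Gamma_k$ for $2\le k\le 13$ by showing that its squared norm has symmetric Galois group. We prove that this group contains the alternating group for every $k\ge2$. It is the symmetric group for every even $k\geq 2$, and for all odd $k$ outside a set of density zero; the remaining odd $k$ are left open. We further prove that every connected graph of norm greater than $2$ satisfies $bm\ge c(\eps)n^{1-\eps}$. Here $n$ is the degree of the squared norm, $m$ is the degree of the largest alternating composition factor of its Galois group (or $1$), and $b$ measures the branching of the graph. In particular, the finiteness theorem of Calegari and Guo for spiders holds with ``abelian'' replaced by ``solvable''.
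\end{abstract}
\maketitle

\section{Introduction}

The index of a subfactor was introduced by V.~F.~R.~Jones in \cite{J}. For a subfactor of finite depth it equals $d_\Gamma:=\|\Gamma\|^2$, where $\Gamma$ is the principal graph and $\|\Gamma\|$ is its Perron--Frobenius eigenvalue. U.~Haagerup's list \cite{H} of possible principal graphs with index slightly above $4$ contains the series $\Gamma_k$, $k\ge0$, where $\Gamma_k$ is the tree with one trivalent vertex and three legs of lengths $3$, $3$ and $4k+3$. We write $d_k=d_{\Gamma_k}$, and we let $r_k$ be the minimal polynomial of $d_k$. The graphs $\Gamma_0$ and $\Gamma_1$ are principal graphs (\cite{AH}, \cite{BMPS}).

By a theorem of P.~Etingof, D.~Nikshych and V.~Ostrik \cite[Theorem 8.51]{ENO}, the index of a finite depth subfactor is a cyclotomic integer. M.~Asaeda \cite{A} turned this into an obstruction. She found by computer that $\Gal(r_k)$ is the full symmetric group for $2\le k\le13$, so that these $\Gamma_k$ are not principal graphs. Asaeda and S.~Yasuda \cite{AY} then excluded all $k\ge2$ by proving that $\Q(d_k)/\Q$ is not a Galois extension. F.~Calegari, S.~Morrison and N.~Snyder \cite{CMS} treated an arbitrary graph with one path of growing length attached. Calegari and Z.~Guo \cite{CG} treated {\it spiders}, which are obtained from a fixed graph by attaching a fixed number of paths of arbitrary lengths. They showed that only finitely many of the spiders of norm greater than $2$ have cyclotomic $d_\Gamma$. These later results show that the Galois group is not abelian, but they do not identify it. To our knowledge $\Gal(r_k)$ had been determined for only finitely many $k$.

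In this paper we prove that $\Gal(r_k)$ {\it contains the alternating group for every} $k\ge2$ (Theorem \ref{alt}). We show that it is {\it the symmetric group for every even $k\ge 2$, and for all odd $k$ outside a set of density zero} (Theorem \ref{sym}). We have not been able to decide between the two groups for every odd $k$.

We also show that large alternating groups appear for all graphs with few branch points. Put
$$b(\Gamma)=\sum_v\max(\deg v-2,\,0).$$
Let $n$ be the degree of $d_\Gamma$, and let $\Alt_m$ be the largest alternating composition factor of its Galois group, with $m=1$ if there is none. We prove in Theorem \ref{graphs} that
$$b(\Gamma)\,m\ \ge\ c(\eps)\,n^{1-\eps}$$
for every connected graph with $\|\Gamma\|>2$ and every $\eps>0$. The exponent $1$ is optimal. It follows that, for bounded $b(\Gamma)$, only finitely many of the numbers $d_\Gamma>4$ are even solvable by radicals. This contains the finiteness statements of \cite{CMS} and \cite{CG}, though without their practical bounds.

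Several ideas are borrowed. The use of inertia groups that move few roots is familiar from trinomials (H.~Osada \cite{Os}), and H.~Garmi \cite{Ga} recently combined it with discriminant bounds, again for trinomials. Our additional step is that a subfield of $\Q(d_k)$ produces an element of a different ideal whose size does not grow with $k$. The sign change in the proof of Theorem \ref{sym} is in the spirit of J.~H.~E.~Cohn's work on square Fibonacci numbers \cite{Co}. Section \ref{general} rests on the higher-dimensional Lehmer bound of F.~Amoroso and S.~David \cite{AD}. It extends an argument of Amoroso and D.~Masser \cite{AM}, who played this bound against the orders of finite subgroups of $GL_r(\Z)$ in the case of generators of Galois extensions. Theorem \ref{minimal} and Proposition \ref{simple} below depend on the classification of finite simple groups.

\section{Preliminaries}

We collect here the published results that we use. For a number field $L$ of degree $m$ and discriminant $D_L$, put $\rd(L)=|D_L|^{1/m}$. We write $h$ for the absolute logarithmic Weil height. Graphs are finite and have no loops, but multiple edges are allowed.

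\begin{theorem}[Minkowski; see \cite{Nar}, \cite{Se}]\label{mink}
\

{\rm (1)} The Galois group of a finite Galois extension of $\Q$ is generated by the inertia groups of the finite primes.

{\rm (2)} The order of a finite subgroup of $GL_w(\Q)$ divides $(2w)!$.
\end{theorem}

\begin{theorem}[Odlyzko, Poitou \cite{Po}]\label{odl}
A totally real field $L$ of degree $m$ satisfies
$$\log\rd(L)\ge 4.108-8.32\,m^{-2/3}.$$
In particular $\rd(L)$ exceeds $10.1$ if $m\ge10$, exceeds $11.3$ if $m\ge11$, and exceeds $30$ if $m\ge42$.
\end{theorem}

\begin{theorem}[Liebeck--Saxl \cite{LS}]\label{minimal}
In a primitive subgroup of $\Sym_n$ that does not contain $\Alt_n$, every element other than the identity moves at least $2(\sqrt n-1)$ points.
\end{theorem}

\begin{theorem}[Amoroso--Viada {\cite[Corollary 1.6]{AV}}]\label{av}
If $\alpha_1,\dots,\alpha_r$ are multiplicatively independent elements of a number field of degree $D$, then
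$$h(\alpha_1)\cdots h(\alpha_r)\ge D^{-1}\bigl(1050\,r^5\log(3D)\bigr)^{-r^2(r+1)^2}.$$
\end{theorem}

The depth of a vertex of a principal graph is its distance from the base vertex $*$. The graph is {\it stable at depth $j$} if no vertex lies on two of the edges between depths $j$ and $j+1$.

\begin{theorem}[Bigelow--Penneys {\cite[Theorem 1.3]{BP}}, after Popa]\label{stable}
Let $\Gamma$ be the principal graph of a finite depth subfactor of index greater than $4$. If $\Gamma$ is stable at depths $j$ and $j+1$, and its truncation to depth $j+1$ is not $A_{j+2}$, then $\Gamma$ is stable at all greater depths.
\end{theorem}

We also use the following standard facts \cite{Nar}. The different of a number field $K$ has norm $|D_K|$. If $K=\Q(y)$ with $y$ integral, the different divides $f'(y)$, where $f$ is the minimal polynomial of $y$. If a prime $\ell$ is odd and its inertia group acts on the embeddings of $K$ through a single transposition, then $\ell$ divides $D_K$ exactly once.

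\section{The minimal polynomials of $d_k$}

By \cite[\S3]{A}, the squares of the positive eigenvalues of $\Gamma_k$ are the roots of $(x-2)^2q_k(x)$, where the polynomials $p_k(y):=q_k(y+2)$ are given by
\begin{equation}\label{rec}
p_k=(y^2-2)p_{k-1}-p_{k-2},\qquad p_{-1}=1,\qquad p_0=y^2-y-3.
\end{equation}
By \cite[Theorem 3.1]{AY}, we have $r_k=q_k/(x-1)$ if $k\equiv1\bmod 3$, and $r_k=q_k$ otherwise. In particular $p_k$ has no multiple root. We regard $G_k:=\Gal(r_k)$ as a transitive group on the roots of $p_k$ other than $-1$, and we put $n_k=\deg r_k$. In this section and the next,
$$n=2k+2,\qquad N=4k+5,\qquad u=y^3-4y-4,\qquad w=y^2+2y-2,$$
and $y_1,\dots,y_n$ are the roots of $p_k$.

The following formulas are obtained from (\ref{rec}) by induction on $k$. First,
\begin{equation}\label{values}
\begin{aligned}
p_k(0)&=(-1)^{k+1}(2k+3),& p_k'(0)&=(-1)^{k+1}(k+1),\\
p_k(-2)&=2k+3,& p_k'(-2)&=-\tfrac13(k+1)(4k^2+14k+15),\\
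p_k(2)&=-(2k+1),& p_k'(2)&=-\tfrac13(k+1)(4k^2+2k-9).
\end{aligned}
\end{equation}
Next,
\begin{equation}\label{invariant}
p_k^2-(y^2-2)p_kp_{k-1}+p_{k-1}^2=-u.
\end{equation}
Finally, with the substitution $y=t+t^{-1}$ used in \cite{AY} and with $F(t)=t^3-t^2-t-1$,
\begin{equation}\label{closed}
(t^2-t^{-2})\,p_k(y)=t^{2k+1}F(t)-t^{-2k-1}F(t^{-1}).
\end{equation}

\begin{proposition}\label{roots}
Let $k\ge1$. All the $y_i$ are real and greater than $-2$, and $u(y_i)<0$. Exactly one of them exceeds $2$, and at least $k$ of them are positive. Moreover
$$\sum_i(y_i+1)^2=3n+5,\quad \sum_iu(y_i)^2=20n-26,\quad \sum_iw(y_i)^2=10n+51.$$
\end{proposition}

\begin{proof}
The numbers $y_i+2$ are squares of positive eigenvalues. By (\ref{invariant}) we have $u(y_i)=-p_{k-1}(y_i)^2$, and this is nonzero because $p_k$ and $p_{k-1}$ are coprime by (\ref{rec}).

Deleting the trivalent vertex of $\Gamma_k$ leaves three paths. They have no eigenvalue above $2$, and the longest has $k$ eigenvalues above $\sqrt2$. By interlacing, at most one $y_i$ exceeds $2$ and at least $k$ are positive. One root does exceed $2$, since $p_k(2)<0$.

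Put $T_j=t^j+t^{-j}$, regarded as a polynomial in $y$. By (\ref{closed}),
$$t^np_k(y)\equiv\frac{1-t-t^2-t^3}{1-t^4}\pmod{t^N}.$$
Taking logarithmic derivatives gives $\sum_iT_j(y_i)=1,3,7,7,21,39$ for $j=1,\dots,6$. The three sums now follow from
\begin{gather*}
(y+1)^2=T_2+2T_1+3,\qquad w^2=T_4+4T_3+4T_2+4T_1+10,\\
u^2=T_6-2T_4-8T_3-T_2+8T_1+20.\qedhere
\end{gather*}
\end{proof}

The next identity controls the ramification by means of a cubic.

\begin{proposition}\label{cubic}
Let $C=Nu+2w$. Then in $\Z[y]$ we have
$$y(y^2-4)\,p_{k-1}\,p_k'\equiv C\pmod{p_k}.$$
\end{proposition}

\begin{proof}
Since $p_k$ is monic and has no multiple root, it suffices to check equality at each root $y=t+t^{-1}$. By (\ref{values}), $t^4\ne1$. By (\ref{closed}), the numbers $t^{2k+1}F(t)$ and $t^{-2k-1}F(t^{-1})$ have a common value $U$, and $p_{k-1}(y)=-U$. Applying $t\,d/dt$ to (\ref{closed}) gives
$$y(y^2-4)p_k'(y)=(4k+2)U+t^{2k+2}F'(t)+t^{-2k-2}F'(t^{-1}).$$
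Multiply this by $-U$, and use the identities
$$F(t)F(t^{-1})=-u,\qquad tF'(t)F(t^{-1})+t^{-1}F'(t^{-1})F(t)=-(3u+2w).$$
The right side becomes $(4k+2)u+3u+2w=C$.
\end{proof}

\begin{proposition}\label{local}
\

{\rm (1)} The prime $2$ is unramified in the splitting field of $p_k$. The roots can be labeled by $j\in\{1,\dots,n\}$ so that a Frobenius element at $2$ acts by $j\mapsto\pm2j\bmod N$. This permutation has sign $(-1)^{k+1}$.

{\rm (2)} An inertia group at an odd prime fixes all but at most six roots.
\end{proposition}

\begin{proof}
(1) We have $F\equiv(t+1)^3\bmod2$, so (\ref{closed}) gives $t^np_k(y)\equiv(t^N+1)/(t+1)$. The roots modulo $2$ are therefore the distinct elements $\zeta^j+\zeta^{-j}$, $1\le j\le n$, where $\zeta\in\overline{\F}_2$ has order $N$. Frobenius sends $1,2,\dots,n$ to $2,4,\dots,n,n-1,n-3,\dots,1$. This sequence has $(k+1)^2$ inversions.

(2) Modulo an odd prime, $C$ is a nonzero polynomial of degree at most $3$. By Proposition \ref{cubic} it is divisible by $\gcd(p_k,p_k')$. Hence the multiplicities $\mu$ of the multiple roots satisfy $\sum(\mu-1)\le3$, and so $\sum\mu\le6$. Inertia fixes every root whose reduction is a simple root.
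\end{proof}

Let $D_k$ be the discriminant of $p_k$. It differs from that of $r_k$ by a nonzero square factor.

\begin{proposition}\label{disc}
If $\ell>3$ is a prime dividing $2k+3$, then
$$6D_k\equiv(-1)^{k+1}p_k(4)\pmod\ell.$$
\end{proposition}

\begin{proof}
All the degrees are even, so (\ref{rec}) shows that the resultant $\prod_ip_{k-1}(y_i)$ does not depend on $k$. It is therefore $1$, and
$$D_k=(-1)^{k+1}\prod_ip_{k-1}(y_i)p_k'(y_i).$$
We compute in $\overline\F_\ell$, where $k=-3/2$, $N=-1$ and $C=-y(y-4)(y+2)$. Put $g(a)=-(4-a)/(2-a)$. We have $p_k(2)=2$, and the product of $g$ over all roots of $p_k$ is $p_k(4)/2$.

At a root $a\ne0,-2$, Proposition \ref{cubic} gives $p_{k-1}(a)p_k'(a)=g(a)$. By (\ref{values}), $0$ and $-2$ are simple roots, and $p_{k-1}p_k'$ takes the value $-1$ at both. Since $g(0)g(-2)=3$, we obtain $D_k=(-1)^{k+1}p_k(4)/6$.
\end{proof}

\section{Galois groups of $r_k(x)$}

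The main point is to show that $G_k$ is primitive. Only blocks of size $2$ or $3$ will need attention.

\begin{proposition}\label{two}
For $k\ge14$, the group $G_k$ preserves no partition into blocks of size $2$.
\end{proposition}

\begin{proof}
Suppose it does. Then $n_k$ is even, so $k\not\equiv1\bmod3$ and $n_k=n$. Let $a=d_k-2$ and $K=\Q(a)$. The field $K$ has a subfield of index $2$, and hence an automorphism $\sigma\ne1$. Put $a'=\sigma(a)$ and
$$\Psi=u(a)w(a')-u(a')w(a).$$

We first check that $\Psi\ne0$. We have $3u+2w=(y-2)(3y^2+8y+8)$, and $u$ is negative at every root. Since $a>2>a'$, this gives
$$w(a)/u(a)<-3/2<w(a')/u(a').$$

The different $\mathfrak D$ of $K$ divides $p_k'(a)$, so it divides $C(a)$ by Proposition \ref{cubic}. It is stable under $\sigma$, so it also divides $C(a')$. Hence it divides
$$u(a)C(a')-u(a')C(a)=2\Psi.$$
As $2$ is unramified, $\mathfrak D$ divides $\Psi$. Thus $|D_K|\le|{\rm Norm}\,\Psi|$. The inequality of the means, the Cauchy--Schwarz inequality and Proposition \ref{roots} now give
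$$\rd(K)\le\frac2n\Bigl(\sum_iu(y_i)^2\sum_iw(y_i)^2\Bigr)^{1/2}<2\sqrt{200+760/n}.$$
For $n\ge42$ this is less than $30$, contrary to Theorem \ref{odl}.

The values $k=14,15,17,18$ remain. A permutation preserving blocks of size $2$ has an even number of fixed points, so it is enough to find an element with an odd number. For $k=18$ we have $N=77$, and the cube of the Frobenius element at $2$ fixes exactly $j=11,22,33$. In the other cases, evaluating (\ref{rec}) shows that $p_k$ has exactly one root in $\F_\ell$, as follows:
$$\begin{array}{c|ccc}
k&14&15&17\\ \hline
\ell&13&13&5\\
\text{root}&7&5&2
\end{array}$$
These roots are simple. Indeed $C(7)\equiv9\bmod13$ for $k=14$, and $C(5)\equiv1\bmod13$ for $k=15$, while $p_{17}'(2)=-7086$. So a Frobenius element at $\ell$ has exactly one fixed point.
\end{proof}

\begin{proposition}\label{three}
For $k\ge14$, the group $G_k$ preserves no partition into blocks of size $3$.
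\end{proposition}

\begin{proof}
Suppose it does. Then $n_k=3m$ with $m\ge10$, and the blocks correspond to the embeddings of a totally real field $L$ of degree $m$. For a block $B=\{a_1,a_2,a_3\}$, put $f_B(y)=\prod(y-a_i)$ and $z_i=a_i+1$. Define
$$E_B=\tfrac12\bigl(f_B(0)-f_B(-2)\bigr)=1+z_1z_2+z_1z_3+z_2z_3.$$
The $E_B$ are the conjugates of an integer $E$ of $L$.

If $E=0$, then $a_1a_2a_3=\prod(a_i+2)>0$ in every block. The three $a_i$ cannot all be positive, so exactly one is. Then $p_k$ has only $m<k$ positive roots, contrary to Proposition \ref{roots}. Hence $E\ne0$.

Let $\ell$ be a prime ramified in $L$, and let $\mathfrak l$ be a prime above it in the splitting field. By Proposition \ref{local}, $\ell$ is odd, and the inertia group of $\mathfrak l$ interchanges two blocks $B,B'$ and fixes the others. So $\ell$ divides $D_L$ exactly once.

Moreover $f_B\equiv f_{B'}\bmod\mathfrak l$. Thus, modulo $\mathfrak l$, the square $f_B^2$ divides $p_k$, and $f_B$ divides $C$ by Proposition \ref{cubic}. It follows that $C$ is a nonzero constant multiple of $f_B$ modulo $\mathfrak l$. Since $C(0)=C(-2)$, we obtain $E_B\in\mathfrak l$. We conclude that $D_L$ divides the norm of $E$, and so
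$$\rd(L)\le\frac1m\sum_B|E_B|.$$

Put $S_B=\sum z_i^2$ and $Q_B=\frac12\sum_{i<j}(z_i-z_j)^2$. Then $E_B=1+S_B-Q_B$ and $0\le Q_B\le\frac32S_B$. Therefore
$$|E_B|\le1+S_B-\tfrac13Q_B.$$
The product of the $3m$ numbers $(z_i-z_j)^2$, taken over all blocks, is a positive integer. So their mean is at least $1$, which says that $\sum_BQ_B\ge\frac32m$. Also $\sum_BS_B=3n+5$, because a root $-1$ contributes nothing to the sum in Proposition \ref{roots}. Hence
$$\rd(L)\le\frac12+\frac{3n+5}m.$$
Here $n$ is even and equals $3m$ or $3m+1$. For $m=10$ the bound is $10$, and for $m\ge11$ it is at most $9.5+8/11$. Both contradict Theorem \ref{odl}.
\end{proof}

\begin{theorem}\label{alt}
For every $k\ge2$, the group $\Gal(r_k)$ contains $\Alt_{n_k}$.
\end{theorem}

\begin{proof}
For $k\le13$ the group is symmetric by \cite[\S4]{A}. Let $k\ge14$, so that $n_k\ge30$. By Theorem \ref{mink} and Proposition \ref{local}, $G_k$ is generated by elements that move at most six roots.

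If $G_k$ preserves a nontrivial partition, one of these generators moves at least two blocks. The blocks then have size $2$ or $3$, which we have excluded. So $G_k$ is primitive. Since $2(\sqrt{n_k}-1)>6$, Theorem \ref{minimal} applies.
\end{proof}

Thus, for $k\ge2$, the field $\Q(d_k)$ has no proper subfield other than $\Q$, and $d_k$ is not solvable by radicals. The group is symmetric exactly when $D_k$ is not a square.

\begin{theorem}\label{sym}
We have $\Gal(r_k)=\Sym_{n_k}$ for every even $k\ge2$, and for all odd $k$ outside a set of natural density zero.
\end{theorem}

\begin{proof}
For even $k$, the Frobenius element at $2$ is an odd permutation by Proposition \ref{local}. It remains to show that the $k$ for which $D_k$ is a square have density zero.

Put $a_k=p_k(4)$. By (\ref{rec}), this is a linear combination of $\omega^{2k}$ and $\omega^{-2k}$, where $\omega=2+\sqrt3$. For $j\ge1$ let $\mathcal P_j$ be the set of primes $\ell$ with
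$$\ell\equiv1\bmod3,\qquad \ell\equiv2\bmod11,\qquad \ell\equiv2^{j+2}-1\bmod2^{j+3}.$$
Modulo such a prime, $2$ is a square, while $-1$, $3$ and $-11$ are not. By (\ref{invariant}) we have $a_k^2-14a_ka_{k-1}+a_{k-1}^2=-44$, so $\ell$ divides no $a_k$. In $\F_{\ell^2}$ we have
$$\omega^{(\ell+1)/2}=\frac{(1+\sqrt3)^{\ell+1}}{2^{(\ell+1)/2}}=\frac{-2}{2}=-1.$$
Hence $a_{k+(\ell+1)/4}\equiv-a_k\bmod\ell$. Note that $(\ell+1)/4$ is an odd multiple of $2^j$.

Fix $J\ge1$ and $\eta>0$. By Dirichlet's theorem there are finite sets $\mathcal Q_j\subset\mathcal P_j$, $1\le j\le J$, with $\prod_{\ell\in\mathcal Q_j}(1-1/\ell)<\eta/J$. Let $M$ be the odd part of $\prod\ell(\ell+1)$, taken over all these primes. Apart from a proportion less than $\eta$, each class of $k$ modulo $M$ has the property that, for every $j\le J$, some $\ell_j\in\mathcal Q_j$ divides $2k+3$.

On such a class, consider the Legendre symbols $\chi_j(k)=\bigl(\frac{D_k}{\ell_j}\bigr)$. By Proposition \ref{disc} and the above, they take the values $\pm1$, and
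$$\chi_j(k+2^jM)=-\chi_j(k).$$
So the shift by $2^jM$ changes the sign of $\chi_j$ and preserves $\chi_1,\dots,\chi_{j-1}$. By induction, $\chi_1=\dots=\chi_J=1$ holds on a proportion $2^{-J}$ of the class. The $k$ with square $D_k$ therefore have upper density at most $\eta+2^{-J}$, which is arbitrarily small.
\end{proof}

\section{Galois groups of graphs with few branch points}\label{general}

For a finite group $G$, let $m(G)$ be the largest $m\ge5$ such that $\Alt_m$ is a composition factor of $G$. Put $m(G)=1$ if there is no such $m$. When $G$ acts on a set, $G_{(Y)}$ denotes the pointwise stabilizer of a subset $Y$.

To apply Theorem \ref{av} we need many independent conjugates that generate a field of small degree. We find them by group theory, starting with simple groups.

\begin{proposition}\label{simple}
There is an absolute constant $c\ge1$ with the following property. Let $t\ge3$, and let $T\subset\Sym_n$ be a nonabelian simple group that is not isomorphic to an alternating group. Then either $|\Aut\,T|\le n^{ct}$, or $T$ has a subgroup $X\cong SL_t(p)$, with $p$ prime, whose centralizer in $\Aut\,T$ has index at most $n^{ct}$.
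\end{proposition}

\begin{proof}
We may ignore finitely many groups, so let $T$ be of Lie type, of untwisted rank $\rho$, over $\F_q$. The tables of orders and minimal degrees in \cite[Chapter 5]{KL} give an absolute constant $c_1$ with
$$|\Aut\,T|\le q^{c_1\rho^2},\qquad |{\rm Out}\,T|\le q^{c_1\rho},\qquad q^\rho\le n^{c_1}.$$
If $\rho\le2t+5$, the first alternative holds.

Otherwise $T$ is classical. Its natural module has dimension $D\le2\rho+1$ over $\F_q$ or $\F_{q^2}$, and the form, if there is one, has Witt index greater than $t$. Let $p$ be the characteristic. Let $X=SL_t(p)$ act naturally on a totally singular subspace of dimension $t$, dually on an opposite such subspace, and trivially on the orthogonal complement of their sum. (In the linear case, use one subspace and any complement.) The group $X$ is perfect and contains no nontrivial scalar, so it embeds in $T$.

Now $X$ is generated by two elements $x$, each with ${\rm rank}(x-1)\le2t$. There are at most $q^{8tD}$ linear maps of rank at most $2t$. So the centralizer of $X$ in $T$ has index at most $q^{16tD}$. Multiplying by $|{\rm Out}\,T|$ gives the second alternative.
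\end{proof}

\begin{proposition}\label{group}
For each $0<\eps<1$ there are constants $n_0$ and $R$ with the following property. Let a finite group $G$ act linearly on a vector space over $\Q$, and let $\Omega$ be an orbit of size $n\ge n_0$. Then $\Omega$ has a linearly independent subset $S$ with $1\le|S|\le R$ and
$$[G:G_{(S)}]\le\bigl(m(G)\,n^\eps\bigr)^{|S|}.$$
\end{proposition}

\begin{proof}
Choose a prime $t\ge7$ so large that, with $r=\lceil(ct+3)/\eps\rceil$,
$$\eps(t-1)\ge4,\qquad 2^t\ge2r,\qquad 2^{t(t-1)/2}>(2r)!.$$
This is possible because $\log(2r)!=O(t\log t)$. Put $R=2r$ and $B=(2R)!$. We assume throughout that $n$ is large in terms of $\eps$.

Let $H_0$ be a normal subgroup of $G$ that is maximal subject to its orbits on $\Omega$ spanning spaces of dimension less than $R$. By Theorem \ref{mink} these orbits have a common size $\beta\le B$, so $H_0\ne G$. By maximality, $G/H_0$ acts faithfully on the set $\overline\Omega$ of $H_0$-orbits.

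For $Y\subset\overline\Omega$, let $\rk\,Y$ be the dimension of the span of the union of the members of $Y$. Let $H/H_0$ be a minimal normal subgroup of $G/H_0$, and let $\overline\Delta\subset\overline\Omega$ be an orbit of $H$. Again by maximality, $\rk\,\overline\Delta\ge R$. We use two observations.

(i) If $\rk\,Y\ge s$, the union of $Y$ contains an independent set $S$ of size $s$, and $[G:G_{(S)}]\le B^s[G:G_{(Y)}]$. In particular, since $B^r\le n$, it suffices to find $Y$ with
\begin{equation}\label{goal}
\rk\,Y\ge r,\qquad [G:G_{(Y)}]\le n^{ct+2}.
\end{equation}

(ii) If $Y$ is an orbit of a subgroup $X\subset G/H_0$, the group induced by $X$ on $Y$ is a quotient of a finite subgroup of $GL_{\rk Y}(\Q)$. So its order is at most $(2\,\rk\,Y)!$. If $t$ divides its order, then $\rk\,Y\ge t-1$.

\smallskip\noindent
{\bf Case 1}: $H/H_0$ is abelian. Then $H$ induces on $\overline\Delta$ a regular group $E\cong\F_p^e$. Fix $y\in\overline\Delta$. For a subgroup $X=\langle x_1,\dots,x_t\rangle$ of $E$, put $Y=Xy$. The stabilizer $G_y$ acts on $E$ by automorphisms, so an element fixing $y,x_1y,\dots,x_ty$ fixes $Y$ pointwise. Thus $[G:G_{(Y)}]\le n^{t+1}$. If $e\le t$, then $X=E$ gives (\ref{goal}).

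Let $e>t$. Let $\Delta\subset\Omega$ be the union of $\overline\Delta$, and put $w=\rk\,\overline\Delta$. On the real span of $\Delta$, take the inner product dual to the form $f\mapsto\sum_{a\in\Delta}f(a)^2$ on linear functionals. It is $H$-invariant. After scaling, we have for every $a\in\Delta$
$$\langle a,a\rangle=1,\qquad\sum_{b\in\Delta}\langle a,b\rangle^2=|\Delta|/w.$$
Fix $a\in y$. Choose $X$ of order $p^t$ uniformly at random, and let $Z$ be the union of $Y$, so that $|Z|=p^t\beta$. A vector $b\in\Delta\setminus y$ lies in $Z$ with probability $(p^t-1)/(p^e-1)\le|Z|/|\Delta|$. Hence for some $X$,
$$\sum_{b\in Z}\langle a,b\rangle^2\le\beta+|Z|/w.$$
The set $Z$ is an orbit of a subgroup of $H$, so this sum is the same for all $a\in Z$. The rank of the Gram matrix of $Z$ is at least the square of its trace divided by the sum of the squares of its entries. Therefore
$$\rk\,Y\ge\frac{|Z|}{\beta+|Z|/w}\ge\tfrac12\min(2^t,R)\ge r,$$
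and (\ref{goal}) holds.

\smallskip\noindent
{\bf Case 2}: $H/H_0$ is a product of copies of a nonabelian simple group $T$. Then $T$ is a composition factor of $G$, and it embeds in $\Sym_n$. Let $T_1,\dots,T_j$ be the factors that act nontrivially on $\overline\Delta$. Being normal in $H/H_0$, none of them has a fixed point there.

We claim that $j\le2\log_2n$. Take a minimal set of factors whose product is transitive on $\overline\Delta$. Each of them in turn at least doubles the size of the orbits, so there are at most $\log_2n$ of them. The product of the other $T_i$ is faithful on $\overline\Delta$ and centralizes a transitive group. It is thus semiregular and has order at most $n$, which proves the claim.

For $y\in\overline\Delta$, the stabilizer $G_y$ permutes $T_1,\dots,T_j$ by conjugation. If $X\subset H/H_0$, an element of $G_y$ that centralizes $X$ fixes $Y=Xy$ pointwise. There are three possibilities.

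(a) $|\Aut\,T|\le n^{ct}$. Let $s$ be the least integer such that $|T|^s>(2r)!$ or $s=j$, and take $X=T_1\times\dots\times T_s$. If $s=j$, then $Y=\overline\Delta$. Otherwise $X$ is faithful on $Y$ and (ii) applies. In both cases $\rk\,Y\ge r$. Further,
$$[G:G_{(Y)}]\le n\,(j\,|\Aut\,T|)^s.$$
For $s=1$ this is at most $n^{ct+2}$. For $s\ge2$, both $|T|$ and $s$ are bounded in terms of $\eps$, so it is at most $n^2$. Thus (\ref{goal}) holds.

(b) $T_1$ has a subgroup $X\cong SL_t(p)$ as in Proposition \ref{simple}. Choose $y$ moved by $X$. The group induced on $Y$ has order at least $|PSL_t(p)|\ge2^{t(t-1)/2}$, so $\rk\,Y\ge r$ by (ii). Also $[G:G_{(Y)}]\le nj\,n^{ct}$, and (\ref{goal}) holds.

(c) In the remaining case $T=\Alt_a$ with $t<a\le m(G)$ and $a\le n$. Let $X\subset T_1$ be generated by a $t$-cycle, and choose $y$ moved by $X$. Then $\rk\,Y\ge t-1$ by (ii). As $\Aut\,T=\Sym_a$, we have $[G:G_{(Y)}]\le nj\,a^t$. By (i) there is an independent set $S$ of size $t-1$ with
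$$[G:G_{(S)}]\le B^{t-1}n^3a^{t-1}\le n^4a^{t-1}\le\bigl(m(G)\,n^\eps\bigr)^{t-1}.\qedhere$$
\end{proof}

\begin{theorem}\label{height}
Let $\alpha\ne0$ be an algebraic number of degree $n$ that is not a root of unity, and let $G$ be the Galois group of its minimal polynomial. Suppose that no quotient of two distinct conjugates of $\alpha$ is a root of unity. Then for every $\eps>0$,
$$h(\alpha)\ge\frac{c(\eps)}{m(G)\,n^\eps},$$
where $c(\eps)>0$ depends only on $\eps$.
\end{theorem}

\begin{proof}
For bounded $n$ this follows from the theorems of Northcott and Kronecker. Let $n$ be large and $\eps<1$. The conjugates of $\alpha$ have distinct images in $\overline\Q^\times\otimes_\Z\Q$, and these images form an orbit of $G$ in their span.

Proposition \ref{group}, applied with $\eps/2$, gives $r\le R$ multiplicatively independent conjugates that generate a field of degree $D\le(m(G)n^{\eps/2})^r$. They all have height $h(\alpha)$, and $D\le n^R$. By Theorem \ref{av},
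$$h(\alpha)\ge m(G)^{-1}\,n^{-\eps/2}\,\bigl(1050R^5\log(3n^R)\bigr)^{-R(R+1)^2},$$
which gives the assertion.
\end{proof}

We now return to graphs.

\begin{theorem}\label{graphs}
Let $\Gamma$ be a connected graph with $\|\Gamma\|>2$. Let $n$ be the degree of $d_\Gamma$, and let $G$ be the Galois group of its minimal polynomial. Then for every $\eps>0$,
$$b(\Gamma)\,m(G)\ge c(\eps)\,n^{1-\eps},$$
where $c(\eps)>0$ depends only on $\eps$.
\end{theorem}

\begin{proof}
Write $b=b(\Gamma)$. Deleting at most $b$ edges leaves a graph with all valencies at most $2$, and hence of norm at most $2$. Let $E$ be the adjacency matrix of the deleted edges.

Let $f_1,\dots,f_s$ be orthonormal eigenvectors of $\Gamma$ for the eigenvalues $\lambda_i$ with $|\lambda_i|>2$, counted with multiplicity. Their span meets $\ker E$ trivially, so $s\le{\rm rank}\,E\le2b$. Summing over the deleted edges $xy$, we also have
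$$\sum_i(|\lambda_i|-2)\le\sum_i|\langle Ef_i,f_i\rangle|\le\sum_{xy}\sum_i\bigl(f_i(x)^2+f_i(y)^2\bigr)\le2b.$$
Since $\log\lambda^2\le2\log2+|\lambda|-2$, it follows that $\sum_i\log\lambda_i^2\le5b$.

Define $\alpha>1$ by $\alpha+2+\alpha^{-1}=d_\Gamma$. It is an algebraic unit of degree $n$ or $2n$. Every conjugate of $d_\Gamma$ is the square of an eigenvalue of $\Gamma$. So every conjugate of $\alpha$ is either positive or of modulus one, and
$$2n\,h(\alpha)\le\sum_i\log\lambda_i^2\le5b.$$

Suppose that a quotient $\alpha'/\alpha''$ of conjugates is a root of unity. Applying an automorphism, we may assume $\alpha'=\alpha$. Then $|\alpha''|=\alpha>1$, so $\alpha''$ is positive and equals $\alpha'$. Thus Theorem \ref{height} applies to $\alpha$. The Galois group of $\alpha$ is an extension of $G$ by a $2$-group, so it has the same value of $m$. Comparing the two bounds for $h(\alpha)$ completes the proof.
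\end{proof}

\begin{remark}\rm
The exponent $1$ cannot be increased, either for bounded $b$ or for bounded $m$. For $\Gamma_k$ with $k\ge2$ we have $b=1$ and $m=n$ by Theorem \ref{alt}. For a prime $p\ge5$, the ladder with $p-1$ rungs has norm $1+2\cos(\pi/p)$. There $m=1$, $n=(p-1)/2$ and $b<4n$.
\end{remark}

\begin{corollary}\label{solvable}
For each $b$, only finitely many numbers $d_\Gamma>4$ with $\Gamma$ connected and $b(\Gamma)\le b$ are solvable by radicals. Among the spiders obtained by attaching a fixed number of paths to a fixed connected graph, only finitely many have $d_\Gamma>4$ solvable by radicals.
\end{corollary}

\begin{proof}
Here $m(G)=1$, so the degree of $d_\Gamma$ is bounded by Theorem \ref{graphs}. Its conjugates lie in $[0,(b+2)^2]$. There are only finitely many such algebraic integers.

The spiders in question have bounded $b(\Gamma)$. An infinite set of them contains an infinite chain under inclusion, by Dickson's lemma applied to the lengths of the paths. The norm increases strictly along such a chain, so the second assertion follows from the first.
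\end{proof}

We record a consequence for subfactors. It needs only the abelian case of Corollary \ref{solvable}, so it can also be deduced from \cite{CG} and \cite{BP}.

\begin{corollary}
For each $b$, only finitely many graphs with $\|\Gamma\|>2$ and $b(\Gamma)\le b$ are principal graphs of finite depth subfactors.
\end{corollary}

\begin{proof}
At most $b+1$ vertices have two or more edges to the next depth. The number of vertices with two or more edges to the previous depth is at most the first Betti number, which is at most $b/2+1$. So $\Gamma$ is unstable at no more than $2b+2$ depths.

Let $j_0$ be the first of them. By Theorem \ref{stable}, consecutive unstable depths differ by at most $2$, so all are at most $j_0+4b+2$. The part of $\Gamma$ between depths $j_0$ and $j_0+4b+3$ is connected and has bounded size, and $\Gamma$ is a spider on it with a bounded number of paths. As $d_\Gamma$ is cyclotomic by \cite{ENO}, Corollary \ref{solvable} applies.
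\end{proof}

For Haagerup's series one question remains, namely whether $D_k$ can be a square for some odd $k\ge15$. It is a square for $k=1$, where the Galois group is $\Alt_3$. We expect this to be the only such case.

\begin{conjecture}
For every $k\ge2$ we have $\Gal(r_k)=\Sym_{n_k}$.
\end{conjecture}

\end{document}
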